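\documentclass[11pt,reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{conjecture}[equation]{Conjecture}

\begin{document}

\title[A short proof of the bounded diameter theorem]{A Short Proof of the Bounded Diameter Theorem and Sharp Geometric Estimates for Mean Curvature Flow}
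\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Jiang proved that a mean curvature flow of closed embedded surfaces in $\RR^3$ has bounded intrinsic diameter, that its second fundamental form is bounded in $L^1$ on time slices and in weak $L^3$ in space-time, and that its singular set lies in countably many Lipschitz curves and has finite length. We give a short proof of all these statements, for smooth flows and for flows through singularities. The estimates come from a single packing inequality, which we prove by examining a packing with the largest ratio of total radius to diameter. The proof uses no neck decomposition, no induction on the density and no entropy gap.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM_t\subset\RR^3$, $0\le t<T$, be closed embedded surfaces that move by their mean curvature vector, and let $T$ be the first singular time. The surfaces stay in a fixed ball. This does not control distances measured inside them, since a thin tube might wind more and more as it collapses. Haslhofer predicted that this cannot happen.

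\begin{conjecture}[Haslhofer \cite{Has21}]
The intrinsic diameter of $\cM_t$ has an upper bound that does not depend on $t\in[0,T)$.
\end{conjecture}

Gianniotis and Haslhofer \cite{GH20} treated mean convex surfaces, and Du \cite{Du21} treated flows with neck or conical singularities. The general case was settled by Huang and Jiang \cite{HJ25}, as part of the following theorem. Here $A$ is the second fundamental form, $\mu_\cM$ is area times $dt$, and $D_{int}$ is the sum of the intrinsic diameters of the connected components.

\begin{theorem}[Huang--Jiang]\label{t:smooth}
For a smooth flow $\{\cM_t\}_{t\in[0,T)}$ as above there is a constant $C=C(\cM_0)$ such that, for all $t\in[0,T)$ and $s>0$:
\begin{enumerate}
\item $D_{int}(\cM_t)\le C$;
\item $\int_{\cM_t}|A|\le C$;
\item $\mu_\cM(\{|A|\ge s^{-1}\})\le Cs^3$;
\item the singular set $\cS_T$ at time $T$ can be covered by countably many embedded Lipschitz curves and countably many points, and $\cH^1(\cS_T)\le C$.
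\end{enumerate}
\end{theorem}

They also continued these estimates through singularities, for the almost regular flows of Bamler and Kleiner \cite{BK23}. The innermost and outermost flows of any closed embedded surface are of this kind.

\begin{theorem}[Huang--Jiang]\label{t:weak}
Let $\cM\subset\RR^3\times[0,T]$ be a bounded almost regular flow whose initial surface is smooth, closed and embedded, and let $\cS$ be its singular set. There is a constant $C=C(\cM)$ such that, for all $t\in[0,T]$ and $s>0$:
\begin{enumerate}
\item $D_{int}(\cM_t\setminus\cS)\le C$;
\item $\int_{\cM_t\setminus\cS}|A|\le C$;
\item $\mu_\cM(\{|A|\ge s^{-1}\})\le Cs^3$;
\item $\cS$ can be covered by countably many embedded Lipschitz curves and countably many points, and its parabolic Hausdorff measure satisfies $\cH^1_P(\cS)\le C$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of both theorems. It rests on the same two deep results as the original: the multiplicity one theorem of Bamler and Kleiner \cite{BK23}, and the theorem of Colding and Minicozzi \cite{CM15,CM25} that the axis of a neck does not rotate. What changes is the passage from these results to the estimates.

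The proof in \cite{HJ25} follows the neck decomposition method of \cite{JN21,CJN21}, which Fang and Li \cite{FL25} had applied to mean convex flows. Cylindrical regions are built scale by scale, the remaining balls are covered by a second iteration, and both constructions are repeated while the Gaussian density is lowered in small steps. The entropy gap of Bernstein and Wang \cite{BW17} decides which construction applies. A further covering then handles the time slices.

We replace all of this by one inequality, Theorem \ref{t:packing}. Take separated parabolic balls centered on the flow, each at least as large as the regularity scale of its center, and suppose that they have a common time or a common radius. Then the sum of the radii is at most a constant times the diameter of the set of centers. A common time gives the first two estimates, and a common radius gives the other two.

To prove the inequality we pass to a subfamily for which the ratio $K$ of total radius to diameter is largest. We call a ball of radius $s$ \emph{heavy} if the radii attached to the centers inside it add up to more than $Ks/4$. If $K$ is very large, three observations lead to a contradiction.
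\begin{enumerate}[(i)]
\item By maximality, the centers in a heavy ball cannot concentrate at a point. So the blow-up of a heavy ball has uncountably many singular points, and one of them is cylindrical.
\item After we restrict the family to a neighborhood of such a point, the blow-up of \emph{every} heavy ball is a round cylinder.
\item For elementary reasons, given any direction there are two centers that are not aligned with it and around which the balls of all scales above their distance are heavy. By (ii), the axis of a neck must then have rotated.
\end{enumerate}
The only small parameter in the proof is the one in the local regularity theorem.

The closest earlier argument is due to Yu Li \cite{Li26}, who proved an $L^1$ curvature bound on the time slices of a Ricci flow without a neck decomposition. He selects a sequence of counterexamples with extremal entropy and finds a cylinder from a normalized limit measure. He then stops at the scale where the entropy has changed by a fixed amount, and sums the stopping radii through a bi-Lipschitz map. The limit measure and the final projection appear in our proof too. However, we do not extremize over densities, and our stopping rule involves only the radii, so that (iii) is a statement about finite sets. The same argument also yields the space-time estimate, whose Ricci flow analogue is left in \cite{Li26} to a neck decomposition.

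Several other ideas are borrowed. Deducing the diameter bound from a bound on the total radius of regular balls is an idea of \cite{HJ25}, and packing estimates for singular sets are familiar from Naber and Valtorta \cite{NV17}. Cone-splitting and the countability of the lowest stratum are as in White \cite{Wh97}; see also \cite{CHN13} and \cite[Theorem 1.9]{BK23}. Projection to the axis of a neck was used by Colding and Minicozzi \cite{CM16}, and then in \cite{FL25,HJ25}. Maximizing a scale invariant ratio is a form of point-picking, and the stopping rule is that of Calder\'on and Zygmund.

\section{Preliminary}

This section fixes the notation and states the results that we quote.

\subsection{Notations}

Space-time points are written $X=(x,t_X)$, $Y=(y,t_Y)$, and so on. Diameters in space-time and the measure $\cH_P^1$ refer to the metric
\[
d(X,Y)=\max\{|x-y|,\,|t_X-t_Y|^{1/2}\}.
\]
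We write $Q_r(X)$ for the \emph{open} ball of this metric and $B_r(x)$ for the open Euclidean ball. With $D_\lambda(x,t)=(\lambda x,\lambda^2t)$, the rescaling of a flow $\cN$ about $X$ at scale $r$ is $\cN_{X,r}=D_{1/r}(\cN-X)$. We need one elementary covering lemma.

\begin{lemma}\label{l:cover}
Let $E$ be a bounded subset of space-time, with a radius $r_X>0$ for each $X\in E$. Suppose that the values of $r_X$ form a finite set or a sequence decreasing to $0$. Then there is a set $G\subset E$, finite in the first case and countable in the second, such that
\[
E\subset\bigcup_{X\in G}Q_{r_X}(X),\qquad d(X,Y)\ge\max\{r_X,r_Y\}\quad\text{for distinct }X,Y\in G.
\]
\end{lemma}

\begin{proof}
Go through the values $r$ in decreasing order. Among the points of radius $r$ that are not yet covered, choose a maximal set with mutual distances at least $r$, and add it to $G$. This set is finite because $E$ is bounded.
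\end{proof}

\subsection{Mean curvature flow and almost regular flow}

From now on $\cM=(\mu_t)$ is a fixed flow as in Theorem \ref{t:smooth} or Theorem \ref{t:weak}. In both cases it is almost regular \cite[Theorem 1.1]{BK23}. About such flows we use only Theorem \ref{t:BK} below and the fact that they are unit-regular integral Brakke flows. We refer to \cite{Bra78,Il94} for Brakke flows.

We also write $\cM$ for the closure of the space-time support in $\RR^3\times[0,T]$. A point of $\cM$ is \emph{regular} if nearby the flow is smooth, embedded and of multiplicity one; at time $T$ this refers to times $t\le T$. The remaining points form $\cS$. We continue the flow by $\mu_t=0$ beyond its interval of definition, which gives a Brakke flow again. Fix $t_*\in(0,T)$ such that the flow is smooth on $[0,t_*]$, and put
\[
\cM^*=\cM\cap\{t\ge t_*\}.
\]
This is a compact set that contains $\cS$. Huisken's monotonicity formula \cite{Hu90,Il95} gives a constant $\Lambda$ with
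\begin{equation}\label{e:area}
\mu_t(B_r(x))\le\Lambda r^2\qquad\text{for all }x,\ t,\ r.
\end{equation}

Let $X_i\in\cM$ with $\liminf t_{X_i}>0$, and let $s_i\to0$. By \eqref{e:area} and the compactness theorem \cite{Il94}, a subsequence of $\cM_{X_i,s_i}$ converges to a Brakke flow, in the sense that the measures converge at every time. We call such a limit a \emph{limit flow}. It satisfies \eqref{e:area}. A \emph{tangent flow} of $\cN$ at $Z$ is a limit of $\cN_{Z,s_j}$ with $s_j\to0$. By a diagonal argument, a tangent flow of a limit flow at a point of its support is again a limit flow.

\begin{theorem}[Bamler--Kleiner {\cite[Theorems 1.2 and 1.7]{BK23}}]\label{t:BK}
At almost every negative time, a limit flow is a smooth properly embedded surface with multiplicity one.
\end{theorem}

\subsection{Monotonicity and entropy}

For a Brakke flow $\cN=(\mu_t)$ satisfying \eqref{e:area}, the Gaussian density ratio
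\[
\Theta^\cN_X(r)=\int\frac1{4\pi r^2}\,e^{-|y-x|^2/4r^2}\,d\mu_{t_X-r^2}(y)
\]
is nondecreasing in $r$. Its limit as $r\to0$ is the density $\Theta^\cN_X$. We drop the superscript when the flow is clear. Every point of $\cM^*$ has density at least $1$, and regular points have density $1$.

Suppose that $\cN^i\to\cN$ and $X_i\to X$. Then for $0<r<r'$,
\begin{equation}\label{e:conv}
\Theta^\cN_X(r)\le\liminf_i\Theta^{\cN^i}_{X_i}(r'),\qquad
\limsup_i\Theta^{\cN^i}_{X_i}(r)\le\Theta^\cN_X(r').
\end{equation}
Indeed, the Gaussian integrals converge at any fixed time between $t_X-r'^2$ and $t_X-r^2$, and monotonicity does the rest. In particular,
\begin{equation}\label{e:usc}
\Theta^\cN_X\ge\limsup_i\Theta^{\cN^i}_{X_i}(r_i)\ge\limsup_i\Theta^{\cN^i}_{X_i}\qquad\text{whenever }r_i\to0.
\end{equation}

If $\cN$ is a limit flow, then by \eqref{e:area} the number
\[
\lambda(\cN)=\lim_{r\to\infty}\Theta_X(r)
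\]
does not depend on $X$. It is the \emph{entropy} of $\cN$. If $\Theta_X\ge\lambda(\cN)$, then $\Theta_X(r)$ is constant in $r$. The equality case of the monotonicity formula \cite{Il95,Wh97} then shows that, for $t<t_X$, the flow shrinks self-similarly to $X$, and that its mean curvature vector at $(p,t)$ is
\begin{equation}\label{e:shrinker}
\vec H=\frac{(p-x)^\perp}{2(t-t_X)}.
\end{equation}

\subsection{Regular and cylindrical points}

We use the local regularity theorem of Brakke and White in the following form; see \cite{Bra78,Wh05,KT14}, and \cite{ST22} for the final time.

\begin{theorem}\label{t:reg}
There is $\eps=\eps(\Lambda)\in(0,1)$ with the following property. Let $X=(x,t)\in\cM^*$ and $0<r\le r_0:=\eps\sqrt{t_*}/2$, and suppose that $\Theta_X(r/\eps)\le1+\eps$. Then every point of $\cM\cap Q_{2r}(X)$ is regular and has $|A|\le1/r$. Moreover, $\cM_t$ agrees in $B_{2r}(x)$ with a graph of slope at most $1/10$ over its tangent plane at $x$.
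\end{theorem}

\begin{definition}
The \emph{regularity scale} $\rho(X)$ of $X\in\cM^*$ is the largest $r\in\{r_0,r_0/2,r_0/4,\dots\}$ with $\Theta_X(r/\eps)\le1+\eps$. If there is no such $r$, we set $\rho(X)=0$.
\end{definition}

Thus $\rho$ vanishes exactly on $\cS$, and $|A|\le1/\rho$ elsewhere.

\begin{lemma}\label{l:limit points}
Let $\cN=\lim\cM_{X_i,s_i}$ be a limit flow, and let $Y_i\in\cM^*$ satisfy $D_{1/s_i}(Y_i-X_i)\to Y$. Then $\Theta^\cN_Y\ge1$. If $\rho(Y_i)/s_i\to0$, then $\Theta^\cN_Y>1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:usc}. For the second, choose $r_i>\rho(Y_i)$ with $r_i/s_i\to0$. For large $i$ the interval $[r_i,2r_i]$ contains one of the numbers $2^{-k}r_0$, $k\ge0$. Hence $\Theta_{Y_i}(2r_i/\eps)>1+\eps$, and \eqref{e:usc} applies again.
\end{proof}

For a unit vector $e$, let $\cC_e$ be the flow that is the cylinder of radius $\sqrt{-2t}$ about $\RR e$ for $t<0$ and is empty for $t\ge0$. Its \emph{spine} is $\cL_e=\RR e\times\{0\}$. Its density equals a constant $\lambda_1>1$ on $\cL_e$, is at most $1$ when $t<0$, and vanishes elsewhere. So in $\cC_e$,
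\begin{equation}\label{e:spine}
Y\in\cL_e\quad\text{if}\quad\Theta_Y>1,\quad\text{or if}\quad\Theta_Y>0\ \text{ and }\ t_Y=0.
\end{equation}

\begin{theorem}[Colding--Minicozzi \cite{CM15,CM25}]\label{t:CM}
Let $X_i\in\cM^*$ and $a_i,b_i\to0$. If $\cM_{X_i,a_i}\to\cC_e$ and $\cM_{X_i,b_i}\to\cC_{e'}$, then $e'=\pm e$.
\end{theorem}

This is the sequential form of \cite[Theorem 0.5]{CM25}, which says the following. Let $\Sigma_\tau$, $\tau_1\le\tau\le\tau_2$, be a rescaled flow with an entropy bound. Suppose that for $\tau\in[\tau_1,\tau_1+2]$ it is sufficiently $C^{2,\alpha}$-close to a cylinder on a fixed large ball, and that its Gaussian areas at $\tau_1$ and $\tau_2$ are within a small $\delta$ of $\lambda_1$. Then for $\tau\in[\tau_1+1,\tau_2]$ it is $c\delta^\beta$-close to $\Sigma_{\tau_1+1}$ on $B_4(0)$, where $c,\beta>0$ do not depend on $\tau_2-\tau_1$.

To obtain Theorem \ref{t:CM}, assume $a_i\le b_i$ and take
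\[
\Sigma_\tau=e^{\tau/2}(\cM_{t_{X_i}-e^{-\tau}}-x_i),\qquad\tau_1=-2\log b_i-1,\qquad\tau_2=-2\log a_i+1.
\]
By local regularity, convergence to a cylinder is locally smooth for $t<0$. So the hypotheses hold with $\delta\to0$, and the two cylinders agree in $B_4(0)$. For Brakke flows, see also the stability theorem for necks of Bamler and Lai \cite[\S1.3]{BL25}, which gives Theorem \ref{t:CM} directly.

\section{Entropy and Splitting}

In this section we show that all but countably many singular points are cylindrical, and we deduce the Lipschitz structure of $\cS$. The arguments are standard and purely qualitative. We include them for completeness.

\begin{lemma}[Cone-splitting]\label{l:split}
Let $\cN$ be a limit flow with $\lambda(\cN)>1$. Suppose that two distinct points $Z,W$ have density at least $\lambda(\cN)$. Then $\cN=Z+\cC_e$ for some $e$, and $W\in Z+\cL_e$.
\end{lemma}

\begin{proof}
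The flow shrinks self-similarly to both points. Translate $Z$ to the origin. By Theorem \ref{t:BK} we have $\cN_t=\sqrt{-t}\,\Sigma$ for $t<0$, where $\Sigma$ is a smooth properly embedded shrinker with multiplicity one. Equating the two expressions \eqref{e:shrinker} for $\vec H$ at the point $\sqrt{-t}\,y$ gives
\[
t_W\,y^\perp=-\sqrt{-t}\;w^\perp\qquad\text{for all }y\in\Sigma\text{ and }t<\min\{0,t_W\}.
\]
Letting $t$ vary, we find that $w^\perp\equiv0$ and $t_W\,y^\perp\equiv0$ on $\Sigma$. If $t_W\ne0$, then $\Sigma$ is a smooth cone, hence a plane, which contradicts $\lambda(\cN)>1$.

So $t_W=0$ and $w\ne0$, and $\Sigma=\gamma\times\RR w$ for a properly embedded shrinking curve $\gamma$. Each component of $\gamma$ is a line through the origin or the circle of radius $\sqrt2$ about the origin \cite{AL86}. Any two such curves meet, so $\gamma$ is connected. It is the circle because $\lambda(\cN)>1$. Finally, the mass of the cylinder tends locally to zero as $t\nearrow0$, so monotonicity forces $\cN$ to be empty for $t\ge0$.
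\end{proof}

\begin{lemma}\label{l:countable}
Let $\cN$ be $\cM$ or a limit flow.
\begin{enumerate}
\item Suppose that $d_j=d(Z_j,Z)>0$ tends to $0$ and that $\Theta_{Z_j}\to\Theta_Z>1$. Then along a subsequence $\cN_{Z,d_j}\to\cC_e$ and $D_{1/d_j}(Z_j-Z)\to(e,0)$ for some $e$.
\item All but countably many points of density greater than $1$ have a tangent flow of the form $\cC_e$, and therefore have density $\lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a subsequence, $\cN_{Z,d_j}$ converges to a limit flow $\cT$, and $D_{1/d_j}(Z_j-Z)$ converges to a point $W$ with $d(0,W)=1$. By \eqref{e:conv} we have $\Theta^\cT_0=\lambda(\cT)=\Theta_Z$, and by \eqref{e:usc} we have $\Theta^\cT_W\ge\Theta_Z$. Lemma \ref{l:split} gives (1).

The set $\{(Z,\Theta_Z):\Theta_Z>1\}\subset\RR^5$, like every subset of $\RR^5$, has only countably many isolated points. Part (1) applies at all the others, which proves (2).
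\end{proof}

\begin{proposition}\label{p:lipschitz}
Apart from countably many points, $\cS$ is a countable union of sets on each of which one spatial coordinate $x^k$ satisfies
\begin{equation}\label{e:graph}
|x^k-y^k|\ge\tfrac12\,d(X,Y).
\end{equation}
Each of these sets lies in the graph of a Lipschitz map defined on the $x^k$-axis.
\end{proposition}

\begin{proof}
Let $E$ be the set of $X\in\cS$ that have a tangent flow of the form $\cC_{e_X}$. By Lemma \ref{l:countable}(2), the set $\cS\setminus E$ is countable. Fix $X\in E$. All points of $E$ have density $\lambda_1$, so Lemma \ref{l:countable}(1) and Theorem \ref{t:CM} show that $D_{1/d(X,Y)}(Y-X)$ can accumulate only at $(\pm e_X,0)$ as $Y\to X$ in $E$. Some coordinate of $e_X$ exceeds $1/2$ in absolute value. Hence there are $k\in\{1,2,3\}$ and $n\in\mathbb N$ such that \eqref{e:graph} holds for all $Y\in E\cap Q_{1/n}(X)$.

Sort the points of $E$ according to $(k,n)$, and cut each class into finitely many pieces of diameter less than $1/n$. Then \eqref{e:graph} holds on each piece. As the piece is bounded, the time and the other two spatial coordinates are Lipschitz functions of $x^k$ on it. These functions extend to Lipschitz functions on $\RR$.
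\end{proof}

\section{Heavy Balls and a Projection Estimate}

We now define the families of balls to be estimated, and prove observations (i) and (iii) of the introduction.

\begin{definition}\label{d:packing}
A \emph{packing} is a finite set $F\subset\cM^*$ with at least two points, together with radii $r_X>0$, such that
\begin{enumerate}[(P1)]
\item $d(X,Y)\ge\max\{r_X,r_Y\}$ for distinct $X,Y\in F$;
\item $r_X\ge\rho(X)$ for all $X\in F$;
\item all the times $t_X$ are equal, or all the radii $r_X$ are equal.
\end{enumerate}
The \emph{mass} of a space-time set $U$ is $m(U)=\sum_{X\in F\cap U}r_X$. The \emph{ratio} of $F$ is $K=m(F)/\ell$, where $\ell=\diam F$.
\end{definition}

A subset of $F$ with at least two points is again a packing. We call $F$ \emph{extremal} if no such subset has a larger ratio. In that case
\begin{equation}\label{e:extremal}
m(U)\le K\diam U\qquad\text{whenever $U$ contains at least two points of $F$.}
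\end{equation}
Since $F$ is finite, every packing contains an extremal packing whose ratio is at least as large.

\begin{definition}
Let $F$ be an extremal packing. A ball $Q_s(X)$ with $X\in F$ and $r_X\le s\le2\ell$ is \emph{heavy} if $m(Q_s(X))>Ks/4$.
\end{definition}

For instance, $Q_{2\ell}(X)$ is heavy for every $X\in F$, because it contains $F$. The next lemma does not involve the flow at all.

\begin{lemma}[Projection estimate]\label{l:projection}
Let $F$ be an extremal packing with $K\ge4$, and let $e$ be a unit vector. Then there are distinct points $X,Y\in F$ such that, with $d=d(X,Y)$, the balls $Q_{2d}(X)$ and $Q_{2d}(Y)$ are heavy and
\begin{equation}\label{e:transverse}
|e\cdot(x-y)|<d/2.
\end{equation}
\end{lemma}

\begin{proof}
For $X\in F$ let
\[
s_X=\max\{s\in[r_X,2\ell]:m(Q_s(X))\le Ks/4\}.
\]
The set on the right contains $r_X$, since $m(Q_{r_X}(X))=r_X$ by (P1). The maximum exists because the balls are open, so that their mass is left continuous in $s$. For $\ell<s\le2\ell$ the mass is $K\ell>Ks/4$, so $s_X\le\ell$.

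Apply Lemma \ref{l:cover} to $F$ with the radii $s_X$, and let $G$ be the resulting set. Then
\begin{equation}\label{e:too long}
K\ell=m(F)\le\sum_{X\in G}m(Q_{s_X}(X))\le\frac K4\sum_{X\in G}s_X,\qquad\text{so}\qquad\sum_{X\in G}s_X\ge4\ell.
\end{equation}
Distinct points $X,Y\in G$ satisfy $\max\{s_X,s_Y\}\le d\le\ell$. Hence $Q_{2d}(X)$ and $Q_{2d}(Y)$ are heavy.

Suppose that \eqref{e:transverse} fails for every such pair. Then the open intervals with center $e\cdot x$ and length $s_X/2$, for $X\in G$, are disjoint. They lie in an interval of length $\ell+\ell/2$. Thus $\sum_{X\in G}s_X\le3\ell$, contrary to \eqref{e:too long}.
\end{proof}

Next we blow up heavy balls. For a sequence of packings $F_i$, we write $m_i$, $K_i$ and $\ell_i$ for the mass, the ratio and the diameter.

\begin{proposition}\label{p:heavy}
Let $F_i$ be extremal packings with $K_i\to\infty$ and $\ell_i\to0$, and let $Q_{s_i}(X_i)$ be a heavy ball of $F_i$. Put $\Phi_i(Y)=D_{1/s_i}(Y-X_i)$. Along a subsequence, $\cM_{X_i,s_i}$ converges to a limit flow $\cN$ with the following properties.
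\begin{enumerate}
\item There is a point $Z$ with $\Theta^\cN_Z=\lambda_1$ such that $m_i(\Phi_i^{-1}(U))/s_i\to\infty$ for every neighborhood $U$ of $Z$.
\item If $\lambda(\cN)\le\lambda_1$, then $\cN=\cC_e$ for some $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the measures
\[
\nu_i=\frac1{K_is_i}\sum_{Y\in F_i\cap Q_{s_i}(X_i)}r_Y\,\delta_{\Phi_i(Y)}
\]
on $Q_1(0)$. Their total mass exceeds $1/4$. Every radius in the sum is at most $s_i$, by (P1) and because $r_{X_i}\le s_i$. So each atom of $\nu_i$ has mass at most $1/K_i$. Together with \eqref{e:extremal}, this gives
\[
\nu_i(U)\le\max\{\diam U,\,1/K_i\}\qquad\text{for every set }U.
\]
Pass to a subsequence along which the flows converge, $\nu_i$ converges weakly to a measure $\nu$, and the same alternative in (P3) holds. Then $\nu\ne0$, and $\nu(U)\le\diam U$ for open sets $U$. Therefore $\nu$ has no atoms, and $\spt\nu$ is uncountable.

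Let $Z\in\spt\nu$, and let $U$ be an open neighborhood of $Z$. Then $\liminf\nu_i(U)\ge\nu(U)>0$, and so
\[
m_i(\Phi_i^{-1}(U))/s_i\ge K_i\,\nu_i(U)\to\infty.
\]
In particular, for large $i$ the set $\Phi_i^{-1}(U)$ contains at least two points of $F_i$. By (P1) their radii are at most $s_i\diam U$. Shrinking $U$, we obtain points $Z_i\in F_i$ with
\begin{equation}\label{e:Zi}
\Phi_i(Z_i)\to Z,\qquad r_{Z_i}/s_i\to0.
\end{equation}
By (P2) and Lemma \ref{l:limit points}, $\Theta^\cN_Z>1$. Lemma \ref{l:countable}(2) now shows that uncountably many points of $\spt\nu$ have density $\lambda_1$. Any one of them satisfies (1).

Suppose that $\lambda(\cN)\le\lambda_1$. Applying Lemma \ref{l:split} to two of these points, we get $\cN=Z+\cC_e$ with $Z\in\spt\nu$. It remains to show that the origin lies on the spine $Z+\cL_e$. We use Lemma \ref{l:limit points} with $Y_i=X_i$. If the times in each $F_i$ are equal, then $t_Z=0$ and $\Theta^\cN_0\ge1$. If the radii are equal, then $\rho(X_i)\le r_{X_i}=r_{Z_i}$, so \eqref{e:Zi} gives $\Theta^\cN_0>1$. In both cases \eqref{e:spine} applies.
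\end{proof}

\begin{remark}
The last paragraph is the only place where (P3) is used. Some such condition is needed. On the shrinking cylinder one can place about $2^k$ balls of radius comparable to $2^{-k}$ at time $-4^{-k}$, for all $k$ at once and within a bounded region.
\end{remark}

\section{Main Packing Theorem}

All the estimates in Theorems \ref{t:smooth} and \ref{t:weak} come from the following inequality.

\begin{theorem}[Packing Theorem]\label{t:packing}
There is a constant $C=C(\cM)$ such that every packing $F$ satisfies
\[
\sum_{X\in F}r_X\le C\diam F.
\]
\end{theorem}

\begin{proof}
The compact set $\cM^*$ is a finite union of sets of any prescribed diameter, and each radius is at most $\diam F$. So it suffices to bound the ratio of packings of small diameter. If this is impossible, there are extremal packings $F_i$ with $K_i\to\infty$ and $\ell_i\to0$.

\medskip\noindent
\textbf{Step 1: We may assume that every heavy ball blows up to a cylinder.}
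Choose $X_i\in F_i$ and put $s_i=2\ell_i$. Apply Proposition \ref{p:heavy}(1) to the heavy balls $Q_{s_i}(X_i)$, and let $\cN$, $\Phi_i$ and $Z$ be as there. Fix $k\in\mathbb N$, and choose $r>0$ with $\Theta^\cN_Z(2r)<\lambda_1+1/k$. By \eqref{e:conv}, there is a neighborhood $U$ of $Z$ with $\diam U\le r/k$ such that, for all large $i$,
\[
\Theta_Y(rs_i)\le\lambda_1+1/k\qquad\text{for all }Y\in\Phi_i^{-1}(U).
\]
The set $F_i\cap\Phi_i^{-1}(U)$ has diameter at most $rs_i/k$, and its mass divided by $s_i$ tends to infinity. So for large $i$ it is a packing with ratio at least $k$ and diameter at most $1/k$. Let $F'_k$ be an extremal packing inside it with ratio at least $k$. Then $k\diam F_k'\le rs_i$.

Replace the original sequence by $(F'_k)$ and rename it $(F_i)$. We still have $K_i\to\infty$ and $\ell_i\to0$, and now also
\begin{equation}\label{e:low}
\Theta_Y(i\ell_i)\le\lambda_1+1/i\qquad\text{for all }Y\in F_i.
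\end{equation}
Heavy balls have radius at most $2\ell_i$. So by \eqref{e:low} and \eqref{e:conv}, every limit flow along heavy balls has entropy at most $\lambda_1$. Proposition \ref{p:heavy}(2) gives the following, for $(F_i)$ and for each of its subsequences.
\begin{itemize}
\item[$(*)$] If $Q_{s_i}(X_i)$ is any heavy ball of $F_i$, then a subsequence of $\cM_{X_i,s_i}$ converges to $\cC_e$ for some $e$.
\end{itemize}

\medskip\noindent
\textbf{Step 2: The axis would have to rotate.}
We first compare two base points at the same scale:
\begin{itemize}
\item[$(**)$] If $\cM_{X_i,s_i}\to\cC_e$, $\cM_{Y_i,s_i}\to\cC_{e'}$ and $D_{1/s_i}(Y_i-X_i)\to Y$, then $Y\in\cL_e$ and $e'=\pm e$.
\end{itemize}
Indeed, the two sequences of flows differ by translations that converge to $Y$. By \eqref{e:conv}, every point of $Y+\cL_{e'}$ has density at least $\lambda_1$ in $\cC_e$. Hence $Y+\cL_{e'}\subset\cL_e$.

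Choose any $P_i\in F_i$. By $(*)$ we may assume that $\cM_{P_i,2\ell_i}\to\cC_e$. For this vector $e$, let $X_i,Y_i\in F_i$ be the points given by Lemma \ref{l:projection}, and let $d_i=d(X_i,Y_i)$. The balls
\[
Q_{2\ell_i}(X_i),\qquad Q_{2d_i}(X_i),\qquad Q_{2d_i}(Y_i)
\]
are heavy. Pass to a subsequence along which the three corresponding rescaled flows converge to cylinders as in $(*)$, and along which $D_{1/(2\ell_i)}(X_i-P_i)$ and $D_{1/(2d_i)}(Y_i-X_i)$ converge.

By $(**)$ applied to $P_i$ and $X_i$, we have $\cM_{X_i,2\ell_i}\to\cC_e$. By Theorem \ref{t:CM}, it follows that $\cM_{X_i,2d_i}\to\cC_e$. By $(**)$ applied to $X_i$ and $Y_i$, the limit of $D_{1/(2d_i)}(Y_i-X_i)$ lies on $\cL_e$, so it is $(\pm e/2,0)$. Thus
\[
|e\cdot(x_i-y_i)|/d_i\to1,
\]
which contradicts \eqref{e:transverse}.
\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorems \ref{t:smooth} and \ref{t:weak}]
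We prove both theorems together. The constant $C$ depends on $\cM$ and may change from line to line. In Theorem \ref{t:smooth} the flow is determined by $\cM_0$, and so is $C$. On $[0,t_*]$ the flow is smooth and compact, so the curvature and the intrinsic diameter are bounded there.

\medskip\noindent
\textbf{Estimates on a time slice.}
Fix $t\ge t_*$ and let $R=\cM_t\setminus\cS$. Apply Lemma \ref{l:cover} to $R\times\{t\}$ with the radii $\rho(X)>0$. Every finite subset of the resulting set $G$ with at least two points is a packing with a common time. Since $\rho\le r_0$ and $\cM$ is bounded, Theorem \ref{t:packing} gives
\[
\sum_{X\in G}\rho(X)\le C.
\]
The sets $V_X=\cM_t\cap B_{\rho(X)}(x)$, $X\in G$, form an open cover of $R$. By Theorem \ref{t:reg}, each $V_X$ lies in $R$, has area at most $4\rho(X)^2$, and satisfies $|A|\le1/\rho(X)$. Therefore
\[
\int_R|A|\le4\sum_{X\in G}\rho(X)\le C,
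\]
which is (2).

By lifting a segment to the graph in Theorem \ref{t:reg}, we can join any two points of $V_X$ by a path in $R$ of length at most $3\rho(X)$. In particular, each $V_X$ lies in a single component of $R$. Two points of the same component are linked by a finite chain of distinct sets $V_X$ in which consecutive sets overlap. So the intrinsic diameter of a component is at most $3\sum\rho(X)$, where the sum is over the sets $V_X$ that it contains. Adding over the components gives $D_{int}(R)\le C$, which is (1).

\medskip\noindent
\textbf{Estimates in space-time.}
For $0<s\le r_0$ let $E_s=\{X\in\cM^*:\rho(X)\le s\}$. Apply Lemma \ref{l:cover} to $E_s$ with the constant radius $s$. The resulting set has at most one point, or is a packing with a common radius. By Theorem \ref{t:packing},
\begin{equation}\label{e:minkowski}
E_s\text{ is covered by at most $C/s$ parabolic balls of radius $s$.}
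\end{equation}
By \eqref{e:area}, each of these balls has $\mu_\cM$-measure at most $2\Lambda s^4$. For small $s$ the set $\{|A|\ge s^{-1}\}$ lies in $E_s$, so its measure is at most $Cs^3$. For the remaining $s$ the same bound holds because $\mu_\cM$ is finite. This is (3).

Finally, $\cS\subset E_s$ for every $s$. Letting $s\to0$ in \eqref{e:minkowski} gives $\cH_P^1(\cS)\le C$, and Proposition \ref{p:lipschitz} provides the Lipschitz curves. On the slice $\{t=T\}$ the parabolic metric is the Euclidean one, and the time coordinate of the curves can be dropped. So we also obtain the assertions about $\cS_T$. This proves (4).
\end{proof}

\begin{remark}
The refinements noted in \cite{HJ25} follow as well. By \eqref{e:minkowski} and \eqref{e:area}, the part of any time slice within distance $s$ of $\cS_T$ has area at most $Cs$. Also, let $r_\cM(Y)$ be the supremum of the $r\le r_0$ for which $\cM\cap Q_r(Y)$ is regular with $|A|\le1/r$. Theorem \ref{t:reg} gives $r_\cM\ge\rho(X)$ on $V_X$, so (2) and (3) hold with $1/r_\cM$ in place of $|A|$.
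\end{remark}

\end{document}
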